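\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\msbar}{\ensuremath{\overline{\text{MS}}}}
\newcommand{\DIS}{\ensuremath{\text{DIS}}}
\newcommand{\abar}{\ensuremath{\bar{\alpha}_S}}
\newcommand{\Ord}{\ensuremath{\mathcal{O}}}
\newcommand{\Dm}{\ensuremath{\mathcal{D}}}
\newcommand{\eps}{\epsilon}
\title{A Variable Flavour Number Scheme for Intrinsic Heavy Quarks at Small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the small $x$ resummation of variable flavour number schemes to a proton containing intrinsic heavy quarks. The matching conditions for an incoming heavy quark carry two logarithms of $x$ per power of $\alpha_S$, and so lie outside the existing high energy resummations. We show that these double logarithms factorise to all orders into the light parton distributions of the heavy quark. We derive an evolution equation for these distributions, and find the new term in its source in closed form at next-to-leading small $x$ accuracy. This gives the three highest logarithms of the heavy quark to gluon matrix element at every order, including running coupling effects. The double logarithms, and the infrared sensitivity that comes with them, cancel in the variable flavour coefficient functions and in the determination of the intrinsic distribution. The single logarithms which remain are fixed, at the accuracy of the existing resummations, by those of an incoming light quark.
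\end{abstract}

\section{Introduction}

Heavy flavours supply a large part of the deep inelastic scattering (DIS) cross-section at small Bjorken $x$, where a calculation must deal with two kinds of large logarithm. Logarithms of $Q^2/M^2$, with $M$ the heavy quark mass, are summed by a variable flavour number scheme, in which a matrix of matching conditions relates the partons below and above threshold \cite{ACOT,Buza,Collins}. Logarithms of $1/x$ are summed by the BFKL equation \cite{BFKL} and high energy factorisation \cite{CCH,CH}. White and Thorne combined the two in the $\DIS(\chi)$ scheme \cite{WT}. They obtained the heavy flavour coefficient functions and the matrix elements $A_{Hg}$, $A_{Hq}$ to all orders in $\alpha_S(\alpha_S/N)^n$, where $N$ is conjugate to $x$. Bonvini, Marzani and Muselli later achieved this accuracy in $\msbar$-like schemes \cite{HELL}. Their results have been used in parton fits \cite{NNPDFsx}, and the resummed evolution continues to be refined \cite{BFS}. At fixed order, the matrix elements for incoming light partons are now complete at three loops \cite{Ablinger}.

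The resummed matching conditions of \cite{WT,HELL} act only on light partons. If the proton has an intrinsic heavy flavour component \cite{BHPS}, the matching matrix has a further column, describing an incoming heavy quark. This column is needed whenever the charm distribution is fitted, and the evidence for intrinsic charm in \cite{NNPDFic} was obtained by inverting the enlarged matrix. In QCD the column is known at $\Ord(\alpha_S)$ \cite{KS,BBR}. There are two-loop results for its QED analogue \cite{BDvN,Stahlhofen} and for the related charged current coefficient functions \cite{Kudashkin}. We know of no all-order small $x$ result for it.

The usual counting of logarithms fails for this column at the very first order. With $\mu$ the factorisation scale, one has \cite{BBR}:
\begin{equation}
A_{gH}(x)=\frac{\alpha_SC_F}{2\pi}\,\frac{1+(1-x)^2}{x}\left[\ln\frac{\mu^2}{x^2M^2}-1\right]+\Ord(\alpha_S^2).
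\label{oneloop}
\end{equation}
The term in $\ln x/x$ is more singular than the splitting function itself. It arises because the dead cone \cite{DKT} cuts off gluon emission at transverse momentum $xM$ rather than $M$. We will see that each further order brings two more logarithms.

The aim of this paper is to resum the heavy quark column and the associated coefficient functions, so that the schemes of \cite{WT,HELL} become the special case of vanishing intrinsic component. The main results are the factorisation (\ref{fact})--(\ref{rem}), the evolution equation (\ref{master}) with its source (\ref{sigma}), and the solution (\ref{towers})--(\ref{g2}). All statements hold order by order in perturbation theory at leading power in $x$. Their derivation uses collinear and high energy factorisation together with the expansion by regions \cite{BS}.

The paper is arranged as follows. In section 2 we factorise the double logarithms and construct the scheme. In section 3 we derive the equation which sums them, and calculate its source from the BFKL equation. Section 4 contains the resummed matrix elements and their two- and three-loop expansions. In section 5 we discuss infrared sensitivity, before concluding in section 6.

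\section{The Scheme with an Intrinsic Component}

\subsection{Variable Flavour Number Schemes}

We use the moments $f(N)=\int_0^1dx\,x^Nf(x)$, so that $x^{-1}\ln^n(1/x)/n!$ becomes $N^{-n-1}$. The coupling is $a=\alpha_S(\mu^2)/(4\pi)$ with $n_f$ light flavours. Also $\abar=4C_Aa$, and $M$ is the pole mass.

Below threshold the proton is described by the gluon $g$, the light quark singlet $\Sigma$, and an intrinsic distribution $h=q_H+\bar q_H$ which does not depend on $\mu$. Above threshold the distributions are $g$, $\Sigma$ (still summed over light flavours only) and $H$, and they carry a prime. The indices $j,k$ run over $\{g,\Sigma\}$ and $i,l$ over $\{g,\Sigma,H\}$, and repeated indices are summed. The matching conditions and the fixed flavour (FF) form of a structure function are \cite{Collins,BBR}:
\begin{equation}
f'_i=A_{ij}f_j+A_{iH}h,\qquad F=C^{FF}_jf_j+C^{FF}_Hh.
\label{match}
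\end{equation}
Non-singlet combinations do not mix with these and are omitted. A final index $q$ denotes the pure singlet part for an incoming massless quark. Thus $A_{i\Sigma}=A_{iq}+\delta_{i\Sigma}A_{NS}$, and similarly for the other quantities.

We work in $4+2\eps$ dimensions, mark bare quantities with a hat, and set $\mu=1$ in bare expressions. Let $Z$ and $Z'$ renormalise the parton operators with $n_f$ and $n_f+1$ flavours. An incoming heavy quark produces no collinear poles, so:
\begin{equation}
A_{iH}=Z'_{il}\hat A_{lH},\qquad A_{ij}Z_{jk}=Z'_{il}\hat A_{lk},\qquad C^{FF}_H=\hat C_H,\qquad C^{FF}_jZ_{jk}=\hat C_k.
\label{ren}
\end{equation}
Renormalised quantities are kept at finite $\eps$ as long as they multiply poles.

It is convenient to write $\Ord_m$ for a series whose terms $a^nN^p$ all have $n+p\geq m$. Then $\Ord_0$ starts at the leading logarithmic (LL) level $(a/N)^n$, and $\Ord_1$ at the next-to-leading (NLL) level $a(a/N)^n$. Note that $N$ itself is $\Ord_1$, and that orders add under multiplication. We need the following standard facts \cite{CH}.
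\begin{enumerate}
\item $Z$, $Z'$ and the anomalous dimensions $\gamma_{jk}$ are $\Ord_0$. At LL order $Z_{gq}=(C_F/C_A)(Z_{gg}-1)$.
\item A quark loop costs one order. Hence $Z_{\Sigma g}$, $Z_{\Sigma q}$, $A_{ij}-\delta_{ij}$, $C_g^{FF}$ and $C_q^{FF}$ are $\Ord_1$.
\item Non-singlet matrix elements and renormalisation factors are $1+\Ord_2$. They have no pole at $N=0$, and their one-loop terms vanish there by quark number conservation.
\end{enumerate}
Setting $k=\Sigma$ in equation (\ref{ren}) and removing the non-singlet parts then gives:
\begin{equation}
A_{iq}+A_{ij}Z_{jq}=Z'_{il}\hat A_{lq}+Z'_{iq}+\Ord_2,\qquad C_q^{FF}+C_j^{FF}Z_{jq}=\hat C_q+\Ord_2.
\label{light}
\end{equation}

\subsection{Factorisation of the Dead Cone}

The bare form of equation (\ref{oneloop}) is $a\hat A^{(1)}_{gH}$, with:
\begin{equation}
\hat A^{(1)}_{gH}(N)=2C_F\,e^{-\gamma_E\eps}\,\Gamma(-\eps)(1+\eps)(M^2)^\eps\,p(N+2\eps),\qquad p(N)=\frac2N-\frac2{N+1}+\frac1{N+2}.
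\label{bare1}
\end{equation}
Its pole is at $N=-2\eps$ rather than $N=0$, and expanding this in $\eps$ produces the extra logarithm. We must therefore find all such displaced poles. The idea of resumming small $x$ double logarithms through their $\eps$ dependence was used for fragmentation by Vogt \cite{Vogt}.

At fixed $Q^2/M^2$ there are two scales in the problem. \emph{Hard} lines have transverse momentum of order $M$ and any rapidity. \emph{Soft} lines have momentum of order $xM$ in the rest frame of the heavy quark. A group of loops at an intermediate scale $zM$, with $x\ll z\ll1$, has an integrand which is a pure power of $z$ up to logarithms. Its integral over $z$ contributes only at the two end-points, and so gives no further region.

Consider the subgraph containing the parton operator or the two currents. It can be joined to the incoming heavy quark in two ways.
\begin{enumerate}
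\item It is joined by hard lines. The two sides of the forward amplitude then exchange a colour singlet of transverse size $1/M$. Soft gluons cannot resolve this, and see a colour singlet insertion on the heavy quark line. At leading power the insertion is the conserved heavy quark current, whose forward matrix element has no soft corrections. The result is purely hard. At $n$ loops it is $x^{-1}(M^2)^{n\eps}$ times a polynomial in $\ln x$.
\item It is joined by soft lines only. The subgraph is then probed by partons with $k_T\ll M$. By collinear factorisation \cite{Collins} it reduces to the twist two operators of the $n_f$-flavour theory, with coefficients $\hat A_{ij}$ or $\hat C_j$. Extra attachments are suppressed by $k_T^2/M^2$. The heavy quark acts on the soft lines as a Wilson line along its velocity $v$ \cite{Georgi}, up to corrections of relative order $x$.
\end{enumerate}
The second case involves the distribution $\hat S_j$ of a light parton in this Wilson line. It has no rapidity divergence: small plus momenta cancel between real and virtual graphs, as for any integrated parton distribution, and large ones are cut off by the dead cone. It can depend on $x$ and $M$ only through $k^+/v^+=xM$. Dimensional analysis then gives, in terms of the bare $n_f$-flavour coupling $\hat a$:
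\begin{equation}
x\hat S_j(x)=\sum_{n\geq1}\hat a^ns_j^{(n)}(\eps)\,(x^2M^2)^{n\eps},\qquad
\hat S_j(N)=\sum_{n\geq1}\frac{\hat a^ns_j^{(n)}(\eps)\,(M^2)^{n\eps}}{N+2n\eps}.
\label{soft}
\end{equation}
The moment is taken over $x<1$. Another upper limit would only alter the hard term. We call the poles at $N=-2n\eps$ \emph{soft poles}. Adding the two cases:
\begin{equation}
\hat A_{iH}=\hat A_{ij}\hat S_j+\hat T_i,\qquad \hat C_H=\hat C_j\hat S_j+\hat T_C,
\label{regions}
\end{equation}
where $\hat T_i$ and $\hat T_C$ have no soft poles. At each order, multiplication by finite powers of $N$ and $\eps$ makes them analytic at $N=\eps=0$. For such functions the expansions in $N$ and $\eps$ commute. Their order $\Ord_m$ can therefore be read off at fixed $\eps$, where ordinary high energy factorisation applies.

We now trade $\hat S_j$ for a quantity which can be renormalised in the usual way. Let $B_j$ and $V$ be the light parton and heavy quark distributions of an on-shell heavy quark, calculated without closed heavy quark loops. Then:
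\begin{equation}
B_j=Z_{jk}\hat B_k+Z_{jq}\hat V,\qquad V=Z_{NS}\hat V,
\label{Bdef}
\end{equation}
and $V$ and $\hat V$ are non-singlet quantities, equal to $1+\Ord_2$. Without heavy loops $\hat A_{jk}=\delta_{jk}$, so equation (\ref{regions}) says that $\hat B_j-\hat S_j$ has no soft poles. It follows that:
\begin{equation}
\hat A_{iH}=\hat A_{ij}\hat B_j+\delta_{iH}\hat V+\hat R_i,\qquad \hat C_H=\hat C_j\hat B_j+C^{val}+\hat R_C,
\label{Rdef}
\end{equation}
where $\hat R_i$ and $\hat R_C$ have no soft poles either. Here $C^{val}$ collects the graphs with both currents on the incoming heavy line, and is regular at $N=0$.

The leading terms of $\hat R$ can be found at fixed $\eps$. The lowest order quark impact factor is independent of the quark mass \cite{CR}, so its contribution to $\hat B_j$ is scaleless and vanishes. Mass dependence first enters one order higher. Hence:
\begin{equation}
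\hat B_g=\Ord_1,\qquad \hat B_\Sigma=\Ord_2\qquad\text{at fixed }\eps,
\label{Border}
\end{equation}
and the products $(\hat A_{ij}-\delta_{ij})\hat B_j$ and $\hat C_j\hat B_j$ are $\Ord_2$. Every other pure singlet contribution has a closed quark loop which is massive or carries the currents. This loop uses up one order. At $\Ord_1$ the incoming quark must then couple through its lowest order impact factor, exactly as a massless quark does. Thus:
\begin{equation}
\hat R_i=\hat A_{iq}+\Ord_2,\qquad \hat R_C=\hat C_q+\Ord_2.
\label{Rlead}
\end{equation}

Define the remainders $\bar A_{iH}$ and $\bar C_H$ by:
\begin{equation}
A_{iH}=A_{ij}B_j+\bar A_{iH},\qquad C_H^{FF}=C_j^{FF}B_j+\bar C_H.
\label{fact}
\end{equation}
They are finite as $\eps\to0$, since all the other quantities are. When equations (\ref{ren}, \ref{Bdef}, \ref{Rdef}) are inserted, $\hat B$ cancels:
\begin{equation}
\bar A_{iH}=Z'_{il}\hat R_l+(Z'_{iH}-A_{ij}Z_{jq})\hat V,\qquad \bar C_H=C^{val}+\hat R_C-C_j^{FF}Z_{jq}\hat V.
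\end{equation}
No soft poles are left, so the remainders contain only single logarithms. Using $Z'_{iH}=Z'_{iq}+\delta_{iH}Z'_{NS}$ with equations (\ref{light}, \ref{Rlead}), we find:
\begin{equation}
\bar A_{iH}=\delta_{iH}V+A_{iq}+\Ord_2,\qquad \bar C_H=C^{val}+C_q^{FF}+\Ord_2.
\label{rem}
\end{equation}
An incoming heavy quark therefore behaves as a light quark accompanied by a cloud $B_j$ of light partons. The same cloud appears in every matrix element and coefficient function, and it contains all the double logarithms.

Passing from the $\msbar$ to the $\DIS(\chi)$ scheme multiplies $Z$ and $Z'$ by finite matrices built from the massless coefficient functions \cite{WT}. The new $Z$ and $Z'$ have the same flavour structure and the same orders. Equations (\ref{fact}, \ref{rem}) thus hold in either scheme.

\subsection{The Scheme at Small $x$}

Equation (\ref{fact}) suggests absorbing the cloud into the light partons below threshold:
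\begin{equation}
\bar f_j=f_j+B_jh.
\label{fbar}
\end{equation}
Equation (\ref{Bdef}) gives the scale dependence of $B_j$:
\begin{equation}
\frac{dB_j}{d\ln\mu^2}=\gamma_{jk}B_k+\gamma_{jq}V.
\label{RG}
\end{equation}
The matching conditions, structure functions and evolution then become:
\begin{equation}
f'_i=A_{ij}\bar f_j+\bar A_{iH}h,\qquad F=C_j^{FF}\bar f_j+\bar C_Hh,\qquad \frac{d\bar f_j}{d\ln\mu^2}=\gamma_{jk}\bar f_k+\gamma_{jq}Vh.
\label{scheme}
\end{equation}
These equations define our scheme. They are exact, and none of their kernels contains a double logarithm. By equation (\ref{rem}), the new entries are known at NLL order to whatever extent the light parton entries are. In particular, the colour relation \cite{WT} gives $\bar A_{HH}$ from the resummed $A_{Hg}$:
\begin{equation}
\bar A_{HH}=V+\frac{C_F}{C_A}\left[A_{Hg}-aA_{Hg}^{(1)}\right]+\Ord_2.
\end{equation}

Consider first the determination of $h$ from the partons above threshold. Let $A^{-1}_{jk}$ be the inverse of the $2\times2$ light block of $A$. Eliminating $\bar f_j$ from equation (\ref{scheme}) gives:
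\begin{equation}
f'_H-A_{Hj}A^{-1}_{jk}f'_k=\left[\bar A_{HH}-A_{Hj}A^{-1}_{jk}\bar A_{kH}\right]h=\left[V+A_{Hq}+\Ord_2\right]h.
\label{extract}
\end{equation}
The cloud has dropped out to all orders.

Next consider variable flavour (VF) coefficients which satisfy the usual conditions $C^{VF}_iA_{ij}=C^{FF}_j$. As in \cite{WT,HELL}, let one pure singlet coefficient multiply all quark flavours, so that $C_H^{VF}=C_H^{VF,val}+C_q^{VF}$. The intrinsic component adds a term to the structure function:
\begin{equation}
F=C_i^{VF}f'_i+\Delta C\,h,\qquad \Delta C=C_H^{FF}-C_i^{VF}A_{iH}=\bar C_H-C_i^{VF}\bar A_{iH}.
\end{equation}
Again the cloud cancels to all orders. The condition for an incoming light quark reads $C_q^{FF}=C_q^{VF}+C_i^{VF}A_{iq}+\Ord_2$. Combined with equation (\ref{rem}), this gives:
\begin{equation}
\Delta C=C^{val}-C_H^{VF,val}\,V+\Ord_2.
\label{DeltaC}
\end{equation}
The explicit terms are regular at $N=0$. The NLL single logarithms have therefore cancelled as well. It is consistent at this accuracy to use the resummed VF coefficients of \cite{WT,HELL} with a fixed order intrinsic correction, even though both $C_H^{FF}$ and $A_{iH}$ contain double logarithms.

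\subsection{The Heavy Flavour Matrix Element $A_{HH}$}

The factorisation can be tested against a direct calculation. At two loops, equations (\ref{Rdef}, \ref{Rlead}) predict the whole $1/x$ behaviour of $\hat A_{HH}$ to be that of $\hat A^{(1)}_{Hg}\hat B_g^{(1)}+\hat A^{(2)}_{Hq}$. Take QED colour factors, set $M=\mu$, and count electrons but not positrons. With $G=e^{-\gamma_E\eps}\Gamma(1-\eps)$, the one-loop photon to electron matrix element is $-2G[y^2+(1-y)^2]/\eps$. Taking $\hat A^{(2)}_{Hq}$ from \cite{Buza}, we obtain:
\begin{align}
x\hat A^{(2)}_{HH}&\to\frac{8G^2(1+\eps)}{\eps^2}\,x^{2\eps}\int_0^1dy\,y^{-2\eps}\left[y^2+(1-y)^2\right]-\left[\frac{8}{3\eps^2}+\frac{40}{9\eps}+\frac{224}{27}+\frac83\zeta_2\right]\notag\\
&=\frac{8}{3\eps^2}+\frac1\eps\left(\frac{32}{3}\ln x+\frac{112}{9}\right)+\frac{32}{3}\ln^2x+\frac{304}{9}\ln x+\frac{800}{27}+\frac83\zeta_2,
\label{QED}
\end{align}
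where the integral equals $\frac23+\frac{13}{9}\eps+\frac{89}{27}\eps^2+\ldots$. This agrees term by term with the $x\to0$ limit of the pure singlet matrix element in section 5.3 of \cite{BDvN}, whose $\varepsilon$ is our $2\eps$.

\section{Resummation of the Double Logarithms}

\subsection{Evolution in the Heavy Quark Mass}

It remains to calculate $B_j$, which we do in the $\msbar$ scheme. Consider the operator:
\begin{equation}
\Dm=\frac N2+M^2\frac{\partial}{\partial M^2},
\end{equation}
taken at fixed $a$ and $\mu$. It multiplies the $n$-loop term of equation (\ref{soft}) by $(N+2n\eps)/2$, and so removes every soft pole. It also commutes with the mass-independent $Z$. The finite quantity:
\begin{equation}
\sigma_j\equiv\Dm B_j=Z_{jk}\Dm\hat B_k+Z_{jq}\Dm\hat V
\label{sigdef}
\end{equation}
therefore has only single logarithms. Equation (\ref{Border}) and $\Dm\hat V=N/2+\Ord_2$ give $\sigma_g=\Ord_1$ and $\sigma_\Sigma=\Ord_2$.

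Now $B_j$ depends on $M$ only through $L=\ln(\mu^2/M^2)$. Thus $\Dm=N/2-\partial_L$, whereas $d/d\ln\mu^2=\partial_L+\beta(a)\partial_a$, with $\beta=-\beta_0a^2-\ldots$ and $\beta_0=\frac{11}3C_A-\frac23n_f$. Adding equations (\ref{RG}) and (\ref{sigdef}) eliminates $\partial_L$:
\begin{equation}
\left[\frac N2+\beta(a)\frac{\partial}{\partial a}\right]B_j-\gamma_{jk}B_k=J_j,\qquad J_j=\gamma_{jq}V+\sigma_j.
\label{master}
\end{equation}
We use this at $\mu=M$. It has a unique power series solution, since at each order it expresses $\frac N2B^{(n)}$ through $J^{(n)}$ and lower orders of $B$. All the double logarithms are generated by these repeated divisions by $N$. The only ingredient beyond the ordinary anomalous dimensions and $V$ is $\sigma_j$.

At one loop, equation (\ref{oneloop}) gives $B_g^{(1)}=2C_F[(L-1)p(N)-2p'(N)]$, so that at $L=0$:
\begin{equation}
\sigma_g^{(1)}=-C_F\left[(N+2)p(N)+2Np'(N)\right]=C_F\left[1-\frac{11}2N+\ldots\right].
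\label{sig1}
\end{equation}

\subsection{The BFKL Equation for the Source}

We now calculate the $\Ord_1$ part of $\sigma_g$ to all orders. As this is its leading part, the LL kernel with fixed coupling suffices. With the measure $[dk]=e^{-\gamma_E\eps}\pi^{-1-\eps}d^{2+2\eps}k$, the unintegrated gluon produced by a source $\phi$ satisfies \cite{CH}:
\begin{equation}
\mathcal F=\phi+\frac{\abar}{N}K\mathcal F,\qquad (K\mathcal F)(k)=\int\frac{[dq]}{q^2}\left[\mathcal F(k-q)-\frac{k^2}{2(k-q)^2}\mathcal F(k)\right].
\end{equation}
Write $\langle\phi\rangle_\eta=\int[dk]\,(k^2)^\eta\phi(k)$. The standard one-loop integral gives $\langle K\phi\rangle_{\eta-\eps}=\lambda(\eta)\langle\phi\rangle_\eta$, with:
\begin{equation}
\lambda(\eta)=e^{-\gamma_E\eps}\,\Gamma(\eps)\left[\frac{\Gamma(1+\eta)\Gamma(-\eta)}{\Gamma(\eps-\eta)\Gamma(1+\eps+\eta)}-\frac{\Gamma(1+\eps)\Gamma(1-\eps)}{\Gamma(1+2\eps)}\right].
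\label{lambda}
\end{equation}
The product $\eta\lambda(\eta)$ is analytic at $\eta=\eps=0$, and at $\eta=0$ it equals $-\nu$, where $\nu=e^{-\gamma_E\eps}/\Gamma(1+\eps)$. At $\eps=0$, $\lambda(-\gamma)$ is the Lipatov function $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Iterating, the bare integrated gluon is:
\begin{equation}
\hat g=\langle\mathcal F\rangle_0=\sum_{n\geq0}\left(\frac{\abar}{N}\right)^n\lambda_n\,\langle\phi\rangle_{n\eps},\qquad \lambda_n=\lambda(\eps)\lambda(2\eps)\cdots\lambda(n\eps),\qquad\lambda_0=1.
\label{ladder}
\end{equation}

Sums of this form can be renormalised using the known relation between the $Q_0$ and $\msbar$ schemes \cite{CH,Q0}. Let $\gamma_s$ solve $\abar\chi(\gamma_s)=N$, so that $\gamma_s=\abar/N+\Ord(\abar^4)$. At large $k$ and as $\eps\to0$, collinear factorisation gives $k^2\mathcal F\to\gamma_sR(\gamma_s)(k^2)^{\gamma_s}Z_{gg}\hat g$, where \cite{CH}:
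\begin{equation}
R(\gamma)=\left[\frac{\Gamma(1-\gamma)\chi(\gamma)}{-\gamma\chi'(\gamma)\Gamma(1+\gamma)}\right]^{1/2}\exp\left[\gamma\psi(1)+\int_0^\gamma dy\,\frac{\psi'(1)-\psi'(1-y)}{\chi(y)}\right]=1+\frac83\zeta_3\gamma^3+\ldots
\end{equation}
For a source with $\langle\phi\rangle_\eta=(k_0^2)^\eta$, the four-dimensional solution instead gives $k^2\mathcal F\to-(\chi/\chi')(k^2/k_0^2)^{\gamma_s}$, from its pole at $\gamma_s$. Equating the two, we have for $W(\eta)=(k_0^2)^\eta$:
\begin{equation}
\lim_{\eps\to0}Z_{gg}\sum_{n\geq0}\left(\frac{\abar}{N}\right)^n\lambda_n\,W(n\eps)=\frac{\chi(\gamma_s)}{-\gamma_s\chi'(\gamma_s)R(\gamma_s)}\,W(-\gamma_s)\Big|_{\eps=0}.
\label{lemma}
\end{equation}
Differentiating with respect to $\ln k_0^2$ extends this to every power of $\eta$. Each order in $\abar$ involves only finitely many Taylor coefficients of $W$. Equation (\ref{lemma}) therefore holds for any $W$ analytic at $\eta=\eps=0$.

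For an incoming heavy quark the source is $4C_Fa/(Nk^2)$ times the ratio of the impact factor to its lowest order value. Mass-independent terms are scaleless in equation (\ref{ladder}). We thus need only the mass-dependent one-loop correction, which was calculated by Ciafaloni and Rodrigo. Equation (4.2) of \cite{CR}, with their $\gamma$ set equal to $1+\eta-\eps$, reads in our notation:
\begin{gather}
\langle\phi\rangle_{\eta-\eps}=2C_Fa\,\frac{\abar}{N}\,\Phi(\eta),\notag\\
\Phi(\eta)=-\nu\,e^{-\gamma_E\eps}(M^2)^{\rho}\,\frac{\Gamma(\eta)\Gamma^2(1-\eta)\Gamma(-\rho)}{\Gamma(2-2\eta)}\left[\frac{1+\eps-\eta}{\rho(1+2\rho)}+\frac{(1+\eps)(1-2\eta)}{2(1+\rho)}\right],
\label{Phi}
\end{gather}
where $\rho=\eta+\eps$, and the moments are defined by analytic continuation.

For $n\geq2$, the leading $n$-loop term of $\hat B_g$ at fixed $\eps$ is then $2C_Fa(\abar/N)^{n-1}\lambda_{n-2}\Phi((n-1)\eps)$. The one-loop term fits the same pattern, since equations (\ref{bare1}) and (\ref{Phi}) give:
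\begin{equation}
\hat B_g^{(1)}(N=0)=2C_F\lim_{\eta\to0}\frac{\Phi(\eta)}{\lambda(\eta)}.
\end{equation}
To this accuracy $\Dm$ multiplies the $n$-loop term by $n\eps$. Hence:
\begin{equation}
\Dm\hat B_g=\frac{C_F}{C_A}\frac N2\sum_{n\geq1}\left(\frac{\abar}{N}\right)^n\lambda_n\,W(n\eps)+\Ord_2,\qquad W(\eta)=\frac{\eta\,\Phi(\eta-\eps)}{\lambda(\eta)\lambda(\eta-\eps)}.
\label{DB}
\end{equation}

The function $\Phi(\eta-\eps)$ has a double pole at $\eta=0$ and a simple pole at $\eta=\eps$. The other factors cancel these, so $W$ is analytic at the origin. Moreover, equations (\ref{lambda}) and (\ref{Phi}) give:
\begin{equation}
\lim_{\eta\to0}\eta^2\Phi(\eta-\eps)=\nu\,e^{-\gamma_E\eps}\,\frac{\Gamma(-\eps)\Gamma^2(1+\eps)}{\Gamma(1+2\eps)}=-\nu\lambda(-\eps),
\end{equation}
so that $W(0)=1$ for all $\eps$. The counterterm in equation (\ref{sigdef}) is $\frac N2Z_{gq}=\frac N2(C_F/C_A)(Z_{gg}-1)$, and it supplies precisely the missing $n=0$ term of the sum:
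\begin{equation}
\sigma_g=\frac{C_F}{C_A}\frac N2\left[Z_{gg}\sum_{n\geq0}\left(\frac{\abar}{N}\right)^n\lambda_n\,W(n\eps)-1\right]+\Ord_2.
\end{equation}
By equation (\ref{lemma}) this is finite. Any other value of $W(0)$ would have left poles in $\eps$, so their cancellation checks section 2.2 at every loop order. Evaluating $W(-\gamma_s)$ at $\eps=0$ and $\mu=M$, we obtain:
\begin{gather}
\sigma_g=\frac{C_F}{C_A}\frac N2\left[E(\gamma_s)-1\right]+\Ord_2,\notag\\
E(\gamma)=\frac{\Gamma(1-\gamma)\Gamma^3(1+\gamma)}{-\gamma^3\chi(\gamma)\chi'(\gamma)R(\gamma)\,\Gamma(1+2\gamma)}\left[\frac{1+\gamma}{1-4\gamma^2}-\frac{\gamma}{2(1-\gamma)}\right].
\label{sigma}
\end{gather}
The prefactor of the bracket is $1+\frac43\zeta_3\gamma^3+\ldots$, and so:
\begin{equation}
\sigma_g=C_Fa\left[1+7\,\frac{\abar}{N}+\left(7+\frac83\zeta_3\right)\left(\frac{\abar}{N}\right)^2+\ldots\right]+\Ord_2.
\label{sigexp}
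\end{equation}

The first term agrees with equation (\ref{sig1}). The second can be checked without using equation (\ref{lemma}). At LL order $Z_{gg}=\exp[\abar/(N\eps)]+\Ord(\abar^4)$, and the terms $\Dm\hat B_g^{(2)}$, $Z_{gg}^{(1)}\Dm\hat B_g^{(1)}$ and $\frac N2Z_{gq}^{(2)}$ add up to:
\begin{equation}
\frac{4C_AC_F}{N\eps^2}\Big\{\left[1-\eps+(11+\zeta_2)\eps^2\right]+\left[-2+\eps-(4+\zeta_2)\eps^2\right]+1\Big\}=\frac{28C_AC_F}{N}.
\end{equation}

\section{Resummed Heavy Flavour Matrix Elements}

\subsection{The Three Highest Towers}

To order the double logarithms, assign to $a^nN^p$ the weight $2n+p$. The three highest towers of $B_j$ have weights 0, 1 and 2. They require the kernel and source of equation (\ref{master}) up to weight 3. An $\Ord_2$ term with $n\geq2$ has weight at least 4, so equations (\ref{sig1}) and (\ref{sigexp}) contain all that is needed of $\sigma_j$. The product $\gamma_{jq}(V-1)$ also starts at weight 4.

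The LL anomalous dimensions have no $a^2$ or $a^3$ terms. Up to weight 3, the known one- and two-loop results \cite{FP} therefore give:
\begin{align}
\gamma_{gg}&=a\left[\frac{4C_A}{N}-\frac{11}3C_A-\frac23n_f+\left(\frac{67}9-4\zeta_2\right)C_AN\right]+\frac{a^2n_f}{N}\left(\frac83C_F-\frac{92}9C_A\right),\notag\\
\gamma_{g\Sigma}&=aC_F\left[\frac4N-3+\frac72N\right]+\frac{a^2C_F}{N}\left(4C_A-\frac{80}9n_f\right),\notag\\
\gamma_{\Sigma g}&=an_f\left[\frac43-\frac{13}9N\right]+\frac{80}{9}\frac{a^2C_An_f}{N},
\end{align}
and the sources are:
\begin{equation}
J_g=aC_F\left[\frac4N-2-2N\right]+\frac{a^2C_F}{N}\left(32C_A-\frac{80}9n_f\right),\qquad J_\Sigma=\frac{80}9\frac{a^2C_Fn_f}{N}.
\end{equation}
The terms $\gamma_{\Sigma\Sigma}B_\Sigma$ and the two-loop $\beta$ function start at weight 4.

Introduce the abbreviations:
\begin{equation}
u=\frac{2\abar}{N^2},\quad t=\frac{u}{1-u},\quad r=\frac{C_F}{C_A},\quad w=\frac{n_f}{C_A},\quad b=\frac{\beta_0}{4C_A},\quad \kappa=\frac{67}{36}-\zeta_2.
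\end{equation}
At $\mu=M$ the one-loop terms of $A_{jk}-\delta_{jk}$ and $\bar A_{jH}$ vanish, so these quantities have weight at least 3. By equation (\ref{fact}), $A_{jH}=B_j$ in the three highest towers. We may thus write:
\begin{equation}
A_{gH}=r\left[g_0(u)+Ng_1(u)+N^2g_2(u)+\ldots\right],\qquad A_{\Sigma H}=rw\left[Ns_1(u)+N^2s_2(u)+\ldots\right].
\label{towers}
\end{equation}
Multiplying equation (\ref{master}) by $2/N$ and comparing powers of $N$ at fixed $u$ gives:
\begin{align}
(1-u)g_0&=u,\qquad\qquad s_1=\tfrac13ug_0,\notag\\
(1-u)g_1&=-\tfrac12u-\left(b+\tfrac13w\right)ug_0+bu^2g_0'+rw\,us_1,\notag\\
s_2&=\tfrac13ug_1-\tfrac{13}{36}ug_0+\tfrac5{18}u^2(1+g_0)+bu^2s_1',\notag\\
(1-u)g_2&=-\tfrac12u+\left(1-\tfrac5{18}w\right)u^2-\left(b+\tfrac13w\right)ug_1+\left[\kappa u+\left(\tfrac1{12}rw-\tfrac{23}{72}w\right)u^2\right]g_0\notag\\
&\quad+bu^2g_1'+rw\,u\left(s_2-\tfrac34s_1\right).
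\end{align}
These are solved in turn, using $u^2\,dt/du=t^2$ and $1/(1-u)=1+t$:
\begin{align}
g_0&=t,\qquad\qquad s_1=\tfrac13ut,\\
g_1&=-\tfrac12t-\tfrac13wt^2+bt^3+\tfrac13rw\,ut^2,\\
s_2&=-\tfrac14ut-\tfrac19w\,ut^2+\tfrac13b\left(u^2t+t^3\right)+\tfrac19rw\,u^2t^2,\\
g_2&=-\tfrac12t+\left(1-\tfrac5{18}w\right)ut+\left(\kappa+\tfrac16w\right)t^2-\left(\tfrac5{12}rw+\tfrac{23}{72}w\right)ut^2+\left(\tfrac19w^2-\tfrac12b-\tfrac13wb\right)t^3\notag\\
&\quad+b(2b-w+rw)t^4+3b^2t^5+\tfrac19rw\left(3b\,u^2t^2-2w\,ut^3+rw\,u^2t^3\right).
\label{g2}
\end{align}

Every tower is rational in $N$, and so is elementary in $x$-space. With $\xi=\ln(1/x)$, the leading one is:
\begin{equation}
xA_{gH}(x)=\frac{C_F}{C_A}\sqrt{2\abar}\,\sinh\left(\sqrt{2\abar}\,\xi\right).
\label{sinh}
\end{equation}
For the heavy quark itself, $A_{Hg}=-\frac{224}{27}C_Aa^2/N$ and $A_{Hq}=rA_{Hg}$ at lowest weight \cite{Buza}. Equations (\ref{fact}, \ref{rem}) then give the leading tower:
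\begin{equation}
x\left[A_{HH}-V\right](x)=-\frac{224}{27}C_Fa^2\cosh\left(\sqrt{2\abar}\,\xi\right).
\end{equation}

At weak coupling the exponent $\sqrt{2\abar}$ exceeds the BFKL value $4\abar\ln2$. More generally, for fixed coupling equation (\ref{master}) places the singularity at $\det[N/2-\gamma(N)]=0$. This is the condition which, through reciprocity, fixes the growth of jet multiplicities \cite{Recip}.

\subsection{Fixed Order Results}

Expanding the towers in $a$, we obtain at two and three loops, for $\mu=M$:
\begin{align}
xA_{gH}^{(2)}&=C_F\left\{\frac{32}3C_A\xi^3-\left(16C_A+\frac{32}3n_f\right)\xi^2+\left[\left(\frac{1360}9-64\zeta_2\right)C_A-\frac{64}9n_f\right]\xi\right\}+\Ord(\xi^0),\label{two}\\
xA_{gH}^{(3)}&=C_F\left\{\frac{64}{15}C_A^2\xi^5+\left(\frac{80}9C_A^2-\frac{160}9C_An_f+\frac{64}9C_Fn_f\right)\xi^4\right.\notag\\
&\qquad\left.+\left[\left(\frac{8672}{27}-\frac{512}3\zeta_2\right)C_A^2-\frac{1120}{27}C_An_f-\frac{320}9C_Fn_f+\frac{128}9n_f^2\right]\xi^3\right\}+\Ord(\xi^2),\\
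xA_{\Sigma H}^{(2)}&=C_Fn_f\left\{\frac{32}3\xi^2-16\xi\right\}+\Ord(\xi^0),\\
xA_{\Sigma H}^{(3)}&=C_Fn_f\left\{\frac{64}9C_A\xi^4+\left(\frac{832}{27}C_A-\frac{512}{27}n_f\right)\xi^3\right\}+\Ord(\xi^2).
\end{align}
At two loops these are all the logarithms which multiply $1/x$.

The $n_f$ terms of equation (\ref{two}) can be checked directly from Feynman graphs. At small $x$ the one-loop result is $x\hat B_g^{(1)}=4C_F\int[dk]\,k^2/(k^2+x^2M^2)^2$. A light quark loop in either gluon propagator multiplies the integrand by $\frac23n_f\left(\frac1\eps-\frac53+\ldots\right)(k^2+x^2M^2)^\eps$. The coupling and operator counterterms together multiply the one-loop result by $-4n_f/(3\eps)$. Keeping the terms which can give logarithms, the sum is:
\begin{equation}
C_Fn_f\left[-\frac83\left(\frac1{\eps^2}+\frac1{3\eps}\right)x^{4\eps}+\frac{16}3\left(\frac1{\eps^2}+\frac1\eps\right)x^{2\eps}\right].
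\end{equation}
Its $x$-dependent part tends to $C_Fn_f\left(-\frac{32}3\xi^2-\frac{64}9\xi\right)$, as in equation (\ref{two}).

\section{Infrared Sensitivity}

Let $U_{jk}(N;M^2,\mu_1^2)$ be the $n_f$-flavour evolution operator from the scale $\mu_1$ to $M$. Differentiating with respect to $\ln M^2$ shows that, order by order and for $\text{Re}\,N>0$, the solution of equation (\ref{master}) is:
\begin{equation}
B_j\big(N,a(M^2)\big)=\int_0^{M^2}\frac{d\mu_1^2}{\mu_1^2}\left(\frac{\mu_1}{M}\right)^NU_{jk}(N;M^2,\mu_1^2)\,J_k\big(N,a(\mu_1^2)\big).
\label{integral}
\end{equation}
With a resummed $U$ and the source of equation (\ref{sigma}), this sums the double logarithms and the BFKL logarithms together.

In $x$-space, the factor $(\mu_1/M)^N$ restricts the contribution of the scale $\mu_1$ to $x<\mu_1/M$. The integral therefore reaches the QCD scale $\Lambda$ once $x\lesssim\Lambda/M$, however small $\alpha_S(M^2)$ may be. The series of section 4 is a quantitative description only for $x\gg\Lambda/M$. For charm this leaves little room, and the conventional matching condition $A_{gH}$ is not a short distance quantity at small $x$.

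This does not harm any prediction. The part of equation (\ref{integral}) below a fixed scale $\mu_0$ has the form $M^{-N}U_{jk}(N;M^2,\mu_0^2)$ times a function of $N$ and $\mu_0$. Its product with $h$ evolves like any light parton distribution, and cannot be distinguished from a change in $f_j$. The redefinition (\ref{fbar}) removes it entirely. Thus $\bar f_j$ and $h$ can be extracted from the partons above threshold using short distance kernels, but the conventional fixed flavour gluon $f_g$ cannot be, at small $x$, unless $h$ vanishes. In particular, by equation (\ref{extract}), this sensitivity does not affect a determination of intrinsic charm by inverse matching, provided the whole matrix is inverted to a consistent order.

\section{Conclusions}

We have extended the small $x$ variable flavour number schemes of \cite{WT,HELL} to incoming heavy quarks. The new column of the matching matrix contains double logarithms, which factorise into one universal cloud of light partons. The cloud obeys an evolution equation whose source has only single logarithms. We found the new part of this source in closed form at NLL order, and from it the three highest towers of $A_{gH}$ and the two highest of $A_{\Sigma H}$ at all orders. In QCD these matrix elements were previously available only through $\Ord(\alpha_S)$.

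Absorbing the cloud into the light partons gives a scheme with single logarithms only. Its heavy quark entries follow at NLL order from those of a light quark, and the intrinsic correction to the variable flavour structure functions needs no resummation at that order. The results reproduce the two-loop QED matrix element and a direct calculation of the two-loop $n_f$ terms, and the poles in the NLL source cancel at all orders.

The light parton matrix elements and anomalous dimensions are inputs to our formulae, and we have not raised their accuracy. We have not carried out a fit to data. The fourth tower of $A_{gH}$, which begins with the two-loop constant multiplying $1/x$, requires the $\Ord_2$ parts of $\sigma_j$ at two loops. A two-loop QCD calculation of the heavy quark column would supply these, and would also test the $C_A$ terms of equation (\ref{two}).

\end{document}
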